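\documentclass[preprintnumbers,amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\begin{document}

\title{Sharp limits on bouncing cosmological models in $f(R,L_m)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which bounces $f(R,L_m)$ gravity can support without ghosts, leaving the function $f$ arbitrary. A symmetric bounce on a finite time interval can be realized without ghosts or gradient instabilities if and only if one Sturm--Liouville operator, built from the scale factor and the spatial curvature, is positive. In a flat or open universe we obtain a universal bound. If a contraction with $\dot H\le0$ is followed at any later time by an expansion with $\dot H\le0$, then one of the two changes the scale factor by a factor less than $3/2$. This constant is optimal, and no asymptotic assumption is needed. Further, we show that the bounce $a=(a_0^2+\zeta^2t^2)^{1/2}$ of Jaybhaye, Solanki and Sahoo has a viable realization for all time exactly when the universe is closed and $\zeta^2<2$. Over this whole range we give an explicit $f(R,L_m)$ with dust as the source, including the range $1<\zeta^2<2$ in which general relativity needs phantom matter. Lastly, we prove the linear stability of this solution in the scalar, vector and tensor sectors, with bounds uniform in the wave number.
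\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The standard cosmological model accounts for a wide range of observations, but it leaves open both the cause of the present acceleration and the nature of the initial singularity. These questions have motivated many extensions of general relativity (GR). In $f(R)$ gravity the Ricci scalar in the action is replaced by a function of itself. Bertolami et al. \cite{Bert} coupled such a function directly to matter, and Harko and Lobo \cite{HL} proposed an arbitrary function $f(R,L_m)$ of the curvature and the matter Lagrangian. Consistency conditions for these couplings were discussed in \cite{Far,TK}.

A bounce replaces the singularity by a smooth passage from contraction to expansion \cite{BP}. Jaybhaye, Solanki and Sahoo \cite{JSS} studied the flat bounce $a=(a_0^2+\zeta^2t^2)^{1/2}$ for two choices of $f(R,L_m)$. They found that matter violates the null energy condition (NEC) in both, and they judged one model stable from the background value of $dp/d\rho$. In $f(R)$ gravity, viability has been examined for particular functions or particular scale factors \cite{Paul,Chak,Nash}. These works show that the question is delicate, since a flat bounce can occur locally without NEC-violating matter.

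The general results known to us are of two kinds. The first kind is global. The no-go theorems for Horndeski theories and their multi-field extensions \cite{LMR,Kob,Crem,AK} assume that an integral of the tensor coupling, here $\int af_R\,dt$, diverges in the past and the future, and models with strong gravity in the past evade them \cite{APR}. Case \cite{Case} and Woolgar \cite{Wool} proved Jordan frame singularity theorems using the Bakry--\'Emery tensor. Burwig and Easson \cite{BE} showed that complete non-static flat or open universes violate the averaged NEC, and Zhang and Zhou \cite{ZZ} extended this to Bianchi I models. The second kind concerns finite times, but rests on the conjectured smeared NEC \cite{FK}, which Moghtaderi et al. \cite{Mog} applied to bounces. On the constructive side, Easson \cite{Eas} built a complete closed bounce in GR and followed a finite range of its perturbation modes numerically.

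In the present work we treat all functions $f(R,L_m)$ at once, and we obtain obstructions together with constructions that show them to be sharp. To our knowledge the realization criterion, the optimal finite-time bound and the stable solution given below are new. In Sec.~\ref{sec2} we set out the field equations and the viability conditions. In Sec.~\ref{sec3} we derive the criterion (Result I) and the bound $3/2$ (Result II). In Sec.~\ref{sec4} we find the exact range in which the scale factor of \cite{JSS} is viable (Result III), discuss the energy conditions, and prove linear stability (Result IV). We summarize in Sec.~\ref{sec5}.

\section{Motion equations in $f(R,L_m)$ Gravity}\label{sec2}

With $8\pi G=1$ and signature $(-,+,+,+)$, the action is \cite{HL}
\begin{equation}\label{action}
S=\int f(R,L_m)\sqrt{-g}\,d^4x .
\end{equation}
We take $f$ smooth and describe matter as a barotropic fluid with conserved number density $n$. Thus $L_m=-\rho(n)$ and $\rho+p=n\,d\rho/dn$ \cite{Brown}. We write $f_L=\partial f/\partial L_m$ and define
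\begin{equation}
F=2f_R,\qquad h=f_L\,(\rho+p).
\end{equation}
Variation of the metric gives
\begin{equation}\label{field}
FR_{\mu\nu}+(g_{\mu\nu}\square-\nabla_\mu\nabla_\nu)F-fg_{\mu\nu}=h\,(g_{\mu\nu}+u_\mu u_\nu).
\end{equation}
We consider the FLRW metric $ds^2=-dt^2+a^2d\Omega_K^2$ with $K=0,\pm1$. Here $H=\dot a/a$, $R=6(\dot H+2H^2+K/a^2)$ and $n\propto a^{-3}$. The field equations reduce to
\begin{align}
f&=3F(\dot H+H^2)-3H\dot F,\label{fr1}\\
h&=\mathcal DF,\qquad \mathcal DF\equiv-\ddot F+H\dot F-2\Big(\dot H-\frac K{a^2}\Big)F.\label{fr2}
\end{align}
Equation \eqref{fr2} is the null-null component of \eqref{field}. It holds whatever on-shell value is assigned to $L_m$, and for $K=0$ it is the sum of the two Friedmann equations of \cite{JSS}. Our obstructions use only this equation.

To identify the propagating modes, suppose that $F>0$ and $f_{RR}\neq0$. A Legendre transformation gives $f=FR/2-U(F,n)$, with $U_F=R/2$ and $nU_n=h$. In the Einstein frame variables $\tilde g_{\mu\nu}=Fg_{\mu\nu}$, $\varphi=\sqrt{3/2}\,\ln F$ and $\tilde n=F^{-3/2}n$, the action becomes
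\begin{equation}\label{EF}
S=\int\Big[\frac{\tilde R}2-\frac12(\tilde\nabla\varphi)^2-E(\varphi,\tilde n)\Big]\sqrt{-\tilde g}\,d^4x,\qquad E=\frac U{F^2}.
\end{equation}
This is GR with a canonical scalar and a fluid of enthalpy $\tilde nE_{\tilde n}=h/F^2$. The scalar and the fluid are coupled without derivatives. At short wavelengths the graviton and $\varphi$ travel at the speed of light, and a fluid displacement $\xi^i$ has the Lagrangian $\frac12(h/F^2)[\dot\xi^2-c_s^2(\partial_i\xi^i)^2]$ \cite{DGNR}. Since $U_{nn}=-f_{nn}+f_{Rn}^2/f_{RR}$, the sound speed is
\begin{equation}\label{cs}
c_s^2=\frac{nU_{nn}}{U_n}=\frac{dp}{d\rho}+(\rho+p)\,\frac{f_{RL}^2-f_{RR}f_{LL}}{f_Lf_{RR}} .
\end{equation}
The graviton is a ghost if $F<0$, and the fluid is a ghost if $h<0$. We therefore call a solution
\begin{itemize}
\item \emph{ghost-free} if $F>0$ and $h\ge0$;
\item \emph{viable} if $F>0$, $h>0$, $c_s^2>0$ and $f_{RR}>0$.
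\end{itemize}
The last inequality is the Dolgov--Kawasaki condition \cite{DK,Far}. The first definition puts no restriction on $f_{RR}$. It covers all NEC-obeying matter with $f_R>0$ and $f_L\ge0$, and in particular $f(R)$ gravity with $f_R>0$ and ordinary matter.

\section{The Bouncing Model}\label{sec3}

\subsection{A criterion on the scale factor}

For piecewise smooth functions $\psi$ that vanish at the ends of a compact interval $I$, define
\begin{equation}
Q[\psi]=\int_I\Big[\dot\psi^2-2\Big(\dot H-\frac K{a^2}\Big)\psi^2\Big]\frac{dt}a .
\end{equation}
This is the quadratic form of $\mathcal D$ in $L^2(dt/a)$. For any smooth $G>0$, an integration by parts gives Jacobi's identity
\begin{equation}\label{jac}
Q[\psi]=\int_I\Big[G^2\Big(\frac{d}{dt}\frac\psi G\Big)^2+\frac{\mathcal DG}G\,\psi^2\Big]\frac{dt}a .
\end{equation}
By a \emph{symmetric bounce} we mean a smooth even $a(t)>0$ with $\ddot a(0)>0$ and $\dot a>0$ for $t>0$. We write $a_0=a(0)$.

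\medskip\noindent\textbf{Result I :} \emph{If $a(t)$ is a ghost-free solution on $I$ for some $f(R,L_m)$, then $Q[\psi]>0$ for all $\psi\not\equiv0$. Conversely, let $a(t)$ be a symmetric bounce on $I=[-T,T]$ with $Q[\psi]>0$ for all $\psi\not\equiv0$. Then it is a viable solution, with dust as the source, of a theory $f=\lambda R^2+f_1(L_m)R+f_0(L_m)$ with $\lambda>0$.}
\medskip

The first statement follows from \eqref{jac} with $G=F$, because $\psi/F$ is not constant. For the converse we use a reconstruction. As in scalar-tensor gravity \cite{EP}, it exploits the linearity of \eqref{fr2} in $F$.

Take dust, $\rho=\rho_0(a_0/a)^3$, and any smooth even function $\bar F(t)$. Let $\bar R$ be the Ricci scalar of the bounce, and let $\bar f$ and $\bar h$ be the right-hand sides of \eqref{fr1} and \eqref{fr2} evaluated on $\bar F$. Smooth even functions are smooth functions of $t^2$ \cite{Whit}, and $d\rho/d(t^2)\neq0$. Hence all barred quantities are smooth functions of $\rho=-L_m$, which we extend smoothly past the ends of their range. For any smooth $A(\rho)>0$, set
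\begin{equation}\label{rec}
f(R,L_m)=\bar f+\frac12\bar F\,(R-\bar R)+\frac12A\,(R-\bar R)^2 .
\end{equation}
On the bounce, $f=\bar f$, $F=\bar F$ and $f_{RR}=A$. Direct differentiation gives $\dot{\bar f}-\frac12\bar F\dot{\bar R}=3H\bar h$, and so $f_L=\bar h/\rho$. Both \eqref{fr1} and \eqref{fr2} are therefore satisfied. The second derivatives on the bounce are
\begin{equation*}
f_{R\rho}=\frac12\bar F_\rho-A\bar R_\rho,\qquad f_{\rho\rho}=-\Big(\frac{\bar h}\rho\Big)_\rho-\frac12\bar F_\rho\bar R_\rho+A\bar R_\rho^2 .
\end{equation*}
With $D=3\rho\,d/d\rho$, Eq.~\eqref{cs} becomes
\begin{equation}\label{csrec}
c_s^2=-1+\frac1{9\bar h}\Big[3D\bar h-\frac12D\bar F\,D\bar R+\frac{(D\bar F)^2}{4A}\Big].
\end{equation}

It remains to choose $\bar F$ and $A$. Positivity of $Q$ means that the lowest Dirichlet eigenvalue of $\mathcal D$ is positive. It stays positive when $a$ is extended evenly to a slightly larger interval. The ground state on that interval is even, and it provides an $\bar F$ with $\bar F>0$ and $\bar h>0$ on $I$. These inequalities survive changes of $\bar F$ that are small in $C^2$.

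After adding a small generic multiple of $\rho$, Sard's theorem lets us assume that $\bar F_\rho$ has only finitely many zeros $\rho_i$, all simple and interior. Near each zero we add $C_i(\rho-\rho_i)^3\chi((\rho-\rho_i)/d)$, where $\chi$ is a cutoff equal to $1$ near the origin. For fixed $C_i$ this term tends to zero in $C^2$ as $d\to0$, so for small $d$ it leaves the zeros of $\bar F_\rho$ unchanged. It does not change $\bar h(\rho_i)$, but it shifts $\bar h_\rho(\rho_i)$ by $-6C_i\dot\rho^2$, and $\dot\rho\ne0$ there. We can thus arrange $D\bar h>3\bar h$ at every $\rho_i$.

By \eqref{csrec}, $c_s^2$ is then positive in a fixed neighbourhood of the $\rho_i$ for every $A>0$. On the rest of the range $|D\bar F|$ is bounded below, so a small enough constant $A=2\lambda$ makes $c_s^2>0$ there too. This proves Result I.

In terms of the null affine parameter $d\tau=a\,dt$ and the null tangent $k^\mu$, the criterion reads $\int[(d\psi/d\tau)^2+R_{\mu\nu}k^\mu k^\nu\psi^2]\,d\tau>0$. This has the form of the smeared condition of \cite{FK,Mog}, with their constant equal to the benchmark value $1/(32\pi)$. Here it is a consequence of the field equations, and for symmetric bounces it is also sufficient.

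\subsection{Flat and open universes}

For $\epsilon\ge0$, define
\begin{equation}
N(\epsilon)=\int_0^\infty\frac{dy}{y^2+(5+\epsilon)y+6}=\frac1\Delta\ln\frac{5+\epsilon+\Delta}{5+\epsilon-\Delta},\qquad\Delta=\sqrt{(5+\epsilon)^2-24}.
\end{equation}

\noindent\textbf{Result II :} \emph{Let $K\le0$ and $t_1<t_2<t_3<t_4$, and let a solution of any $f(R,L_m)$ theory be ghost-free on $[t_1,t_4]$. Suppose that $H<0$ on $[t_1,t_2]$, that $H>0$ on $[t_3,t_4]$, and that $\dot H\le-\epsilon H^2$ on these two intervals. Then}
\begin{equation}\label{bound}
\min\Big\{\frac{a(t_1)}{a(t_2)},\frac{a(t_4)}{a(t_3)}\Big\}<e^{N(\epsilon)}\le\frac32 .
\end{equation}
\emph{For every $\epsilon\geq0$ the constant $e^{N(\epsilon)}$ is optimal, even among viable flat solutions.}
\medskip

No restriction is placed on the evolution between $t_2$ and $t_3$ other than the absence of ghosts. To prove the bound, put $P=\dot F+2HF$. Equation \eqref{fr2} is equivalent to
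\begin{equation}\label{sys}
\dot F=P-2HF,\qquad\dot P=3H\dot F+\frac{2KF}{a^2}-h .
\end{equation}
It follows that
\begin{equation}
\frac d{dt}\Big(\frac P{a^3}\Big)=-\frac1{a^3}\Big(6H^2F+h-\frac{2KF}{a^2}\Big)\le0 .
\end{equation}
Hence either $P\le0$ on $[t_3,t_4]$ or $P\ge0$ on $[t_1,t_2]$. Time reversal exchanges these cases, so we consider the first. On $[t_3,t_4]$ the function $y=-P/(HF)$ is finite and non-negative, and $\dot F/F=-H(y+2)$. Using $\dot P\le3H\dot F$, we find
\begin{equation}\label{ric}
\frac{dy}{d\ln a}=-\frac{\dot P}{H^2F}-y\frac{\dot H}{H^2}+y(y+2)\ \ge\ (y+2)(y+3)+\epsilon y .
\end{equation}
Integration gives $\ln[a(t_4)/a(t_3)]<N(\epsilon)$. Since $N(\epsilon)\le N(0)=\ln(3/2)$, this proves \eqref{bound}.

To prove optimality, take $K=0$ and $H_*(t)=\mathrm{sgn}(t)/(1+\epsilon|t|)$. Fix $T>0$ with $\int_0^TH_*dt<N(\epsilon)$. Solve \eqref{sys} with $H=H_*$, $h=0$, $F(0)=1$ and $P(0)=0$. Then $y$ starts from zero and obeys \eqref{ric} with equality. It stays finite on $[0,T]$, and so $F>0$ there.

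Now replace $H_*$ on $|t|<d$ by a smooth odd function $H_d$ with $\dot H_d(0)>0$ and $0<H_d\le1$ for $t>0$. The system \eqref{sys} does not contain $\dot H$, and its coefficients converge in $L^1$ as $d\to0$. By Gronwall's inequality its solution converges uniformly. For small $d$ we thus have an even $F>0$ with $\mathcal DF=0$ on $[-T,T]$. Equation \eqref{jac} gives $Q>0$, and Result I gives a viable realization. Taking $t_3=-t_2=d$ and $t_4=-t_1=T$, both ratios in \eqref{bound} can be brought arbitrarily close to $e^{N(\epsilon)}$. This completes the proof.

In a flat universe, $\dot H\le-\epsilon H^2$ means $\omega_{\rm eff}\ge-1+2\epsilon/3$ for the effective equation of state (EoS) parameter. The bound is $3/2$ for $\omega_{\rm eff}\ge-1$, about $1.446$ for $\omega_{\rm eff}\ge0$, and $6^{1/5}\simeq1.431$ for $\omega_{\rm eff}\ge1/3$. A matter bounce needs a long dust-like contraction and a long radiation era. It is therefore excluded in flat space for every ghost-free $f(R,L_m)$, including $f(R)$.

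Homogeneous anisotropy does not help. In an untilted Bianchi model with mean scale factor $a$, the average of the null-null equation over directions is \eqref{fr2} with $2K/a^2$ replaced by ${}^{(3)}R/3-\sigma_{ij}\sigma^{ij}$. This quantity is non-positive for every type except IX \cite{Wald}, so the proof of \eqref{bound} is unchanged.

We also record a global consequence, obtained by the usual focusing argument (compare \cite{Case,Wool,BE}). For $K\le0$, the function $\vartheta=P/(aF)$ satisfies
\begin{equation}
\frac{d\vartheta}{d\tau}\le-\frac13\vartheta^2-\frac23\Big(\vartheta-\frac{3H}a\Big)^2 .
\end{equation}
If $\vartheta\ne0$ at some time, it diverges at a finite affine distance in the past or the future. Hence a ghost-free, null geodesically complete solution has $\vartheta\equiv0$, and then $H\equiv0$. This holds whether or not $\int aF\,dt$ converges, so the strong gravity loophole does not exist in these theories.

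\section{Matter bounce scenario in $f(R,L_m)$ Gravity}\label{sec4}

We now turn to the scale factor of \cite{JSS},
\begin{equation}\label{sf}
a(t)=(a_0^2+\zeta^2t^2)^{1/2},\qquad\zeta>0,\quad t\in\mathbb R .
\end{equation}
It describes a geodesically complete spacetime, since $a\ge a_0$ for all $t$. With $x=a_0/a\in(0,1]$ we have
\begin{equation}
H^2=\frac{\zeta^2(1-x^2)}{a^2},\qquad\dot H=\frac{\zeta^2(2x^2-1)}{a^2},\qquad R=\frac{6(K+\zeta^2)}{a^2}.
\end{equation}
For any exponent $s$, it follows that
\begin{equation}\label{pow}
\mathcal Dx^s=\frac{x^s}{a^2}\Big[2K-(2-s)\zeta^2+(1-s)(4+s)\zeta^2(1-x^2)\Big].
\end{equation}
The two flat models of \cite{JSS} have $F=1$ and $F=1+24\lambda\zeta^2/a^2$. By \eqref{pow}, both have $h=-2\zeta^2/a_0^2$ at the bounce, so both contain a ghost. The following statement settles the question for all other choices of $f$.

\medskip\noindent\textbf{Result III :} \emph{The scale factor \eqref{sf} is a viable solution for all $t$ of some $f(R,L_m)$ theory if and only if $K=+1$ and $\zeta^2<2$. In this range the source can be taken to be dust, with $c_s^2=1$.}
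\medskip

For necessity, note that $\mathcal Dx=(2K-\zeta^2)x/a^2$. Take $\psi=x\,\chi(t/T)$, with $\chi$ a cutoff as before. Equation \eqref{jac} with $G=x$ gives
\begin{equation}
\lim_{T\to\infty}Q[\psi]=(2K-\zeta^2)\int_{-\infty}^\infty\frac{x^2}{a^3}\,dt .
\end{equation}
The same identity with $G=F$ gives $Q[\psi]\ge\int_{-1}^1x^2h/(aF)\,dt>0$ for all large $T$. Hence $2K>\zeta^2$. Sufficiency follows from the model constructed next.

\subsection{Dynamical parameters}

From now on $K=1$ and $\varepsilon\equiv2-\zeta^2>0$. The dust has $\rho=\rho_0x^3$ and $p=0$, so that $D=x\,d/dx$. We choose
\begin{equation}\label{Fbar}
\bar F=x+\varepsilon x^{4/5}.
\end{equation}
The first term alone corresponds to $R^{3/2}$ gravity, whose curved Friedmann solutions were studied by Clifton \cite{Clif}. It makes $h$ positive up to the threshold. The second term dominates far from the bounce and controls the stability. Equations \eqref{fr1} and \eqref{pow} give
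\begin{align}
\bar R&=\frac{6(1+\zeta^2)}{a_0^2}\,x^2,\qquad
\bar f=\frac{3\zeta^2}{a_0^2}\Big[x^3+\frac\varepsilon5x^{14/5}(4+x^2)\Big],\\
\bar h&=\frac\varepsilon{a_0^2}\Big\{x^3+x^{14/5}\Big[2-\frac{6\zeta^2}{25}(1+4x^2)\Big]\Big\}.\label{hbar}
\end{align}
By \eqref{csrec}, $c_s^2=1$ when $A=(D\bar F)^2/(4\Gamma)$, where
\begin{equation}\label{Gam}
\Gamma=18\bar h-3D\bar h+\bar R\,D\bar F=\frac1{a_0^2}\Big\{3(8-\zeta^2)x^3+24\varepsilon x^{14/5}\Big[1+\frac{\zeta^2}{125}(13-18x^2)\Big]\Big\}.
\end{equation}
Our model is therefore
\begin{equation}\label{model}
f(R,L_m)=\bar f+\frac12\big(x+\varepsilon x^{4/5}\big)(R-\bar R)+\frac{\big(x+\frac45\varepsilon x^{4/5}\big)^2}{8\Gamma}(R-\bar R)^2,\qquad x=\Big(\frac{-L_m}{\rho_0}\Big)^{1/3}.
\end{equation}
It has the form \eqref{rec}, so \eqref{sf} is an exact solution.

For $\zeta^2<2$ and $0<x\le1$, the square bracket in \eqref{Gam} exceeds $23/25$. Thus $\Gamma>0$ and $f_{RR}>0$. The square bracket in \eqref{hbar} is at least $(38-48x^2)/25\ge-2x^2/5$, and so
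\begin{equation}\label{hpos}
\bar h\ge\frac{3\varepsilon x^3}{5a_0^2}>0 .
\end{equation}
Also $\bar F>0$. The solution is viable at all times, which completes the proof of Result III.

\subsection{Energy Conditions}

The dust satisfies the null, weak, strong and dominant energy conditions at all times. Its coupling $f_L=\bar h/\rho$ is positive by \eqref{hpos}. The pressure that gives $c_s=1$ comes entirely from the nonlinear dependence of $f$ on $R$ and $L_m$, as \eqref{cs} shows.

The geometry behaves differently. Writing $G_{\mu\nu}$ as an effective fluid, we obtain
\begin{equation}
\rho_{\rm eff}=\frac{3(1+\zeta^2-\zeta^2x^2)}{a^2},\qquad p_{\rm eff}=-\frac{1+\zeta^2+\zeta^2x^2}{a^2}.
\end{equation}
The effective EoS parameter equals $-(1+2\zeta^2)/3$ at the bounce and tends to $-1/3$ far from it. For $1<\zeta^2<2$ it crosses into the phantom region. In that range the bounce is impossible in GR with NEC-obeying matter, even in a closed universe. The values $\zeta=0.624$ and $\zeta=0.824$ used in \cite{JSS} also lie within the range of Result III.

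\subsection{Stability analysis}

Viability controls only short wavelengths, and closed universes can also suffer from a long wavelength Jeans instability \cite{BEMT}. We therefore study the full linearized equations, in the Einstein frame \eqref{EF}. A prime denotes the derivative with respect to conformal time $\eta$, for which $x=1/\cosh\zeta\eta$. The Einstein frame scale factor is
\begin{equation}
b=a\sqrt{\bar F}=a_0\big(x^{-1}+\varepsilon x^{-6/5}\big)^{1/2}.
\end{equation}
It has its minimum at the bounce and grows like $e^{\kappa|\eta|}$, where $\kappa=3\zeta/5$. We put $\mathcal H=b'/b$.

In the longitudinal gauge,
\begin{equation}
d\tilde s^2=b^2\big[-(1+2\Phi)d\eta^2+(1-2\Psi)d\Omega_1^2\big],\qquad\delta\varphi=-\sqrt6\,q,\qquad\delta=\frac{\delta\tilde n}{\tilde n}.
\end{equation}
The Jordan frame potentials are $\Phi+q$ and $\Psi-q$, and $\delta\rho/\rho=\delta-3q$. Scalar harmonics have $-\nabla^2=k^2=j(j+2)$ with $j=0,1,2,\dots$. For $j\ge2$ the absence of anisotropic stress gives $\Psi=\Phi$, and we define $X=(k^2\Phi,\,k\Phi',\,kq,\,q')$.

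\medskip\noindent\textbf{Result IV :} \emph{Let $0<\zeta^2<2$. For the solution \eqref{sf} of the model \eqref{model} there is a constant $C$, depending only on $\zeta$, such that}
\begin{equation}\label{est}
b(\eta_2)\,|X(\eta_2)|\le C\,b(\eta_1)\,|X(\eta_1)|\qquad\text{\emph{for all }}j\ge2\text{\emph{ and all }}\eta_1,\eta_2\in\mathbb R .
\end{equation}
\emph{Tensor modes $\gamma$ obey the same bound with $X=(k\gamma,\gamma')$. Vector modes scale as $b^{-2}$, up to bounded factors. In a suitable gauge, the scalar modes with $j=1$ decay at least as fast as $1/b$ to the future, and those with $j=0$ remain bounded.}
\medskip

Thus the scalar and tensor modes with $j\geq2$ blueshift and redshift as $1/b$, like free waves. Their further amplification over the entire history is bounded independently of the wavelength. We prove this in four steps.

\medskip\noindent\textit{(i) Perturbation equations.} Define the background quantities
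\begin{equation}
\Sigma=b^2\tilde nE_{\tilde n}=\frac{a^2\bar h}{\bar F},\qquad e=b^2E_\varphi,\qquad B=\frac{E_{\tilde n\varphi}}{E_{\tilde n}},\qquad m^2=b^2E_{\varphi\varphi}.
\end{equation}
They are smooth and even in $\eta$, because $\bar F$, $\bar h$ and $f_{RR}$ are positive. The fluid pressure is $\tilde nE_{\tilde n}-E$, and $c_s^2=1$. With $\Psi=\Phi$, the linearized Einstein equations \cite{MFB} are
\begin{align}
\Sigma\,\delta&=-2(k^2-3+3\mathcal H^2)\Phi-6\mathcal H\Phi'-\varphi'\delta\varphi'+\varphi'^2\Phi-e\,\delta\varphi,\label{E00}\\
\Sigma\,v&=\varphi'\delta\varphi-2(\Phi'+\mathcal H\Phi),\label{E0i}\\
2\big[\Phi''+3\mathcal H\Phi'+(2\mathcal H'+\mathcal H^2-1)\Phi\big]&=\varphi'\delta\varphi'-\varphi'^2\Phi+(B\Sigma-e)\delta\varphi+\Sigma\,\delta ,\label{Eii}
\end{align}
where $v$ is the velocity potential. The scalar equation $\tilde\square\varphi=E_\varphi$ gives
\begin{equation}\label{KG}
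\delta\varphi''+2\mathcal H\delta\varphi'+(k^2+m^2)\delta\varphi-4\varphi'\Phi'+2e\Phi+B\Sigma\,\delta=0 .
\end{equation}
Using \eqref{E00} to eliminate $\delta$ from \eqref{Eii} and \eqref{KG}, we obtain the closed system
\begin{align}
\Phi''+6\mathcal H\Phi'+(k^2-4+2\mathcal H'+4\mathcal H^2)\Phi&=\Big(\frac12B\Sigma-e\Big)\delta\varphi,\label{S1}\\
\delta\varphi''+(2\mathcal H-B\varphi')\delta\varphi'+(k^2+m^2-Be)\delta\varphi&=(4\varphi'+6B\mathcal H)\Phi'+\big[2B(k^2-3+3\mathcal H^2)-B\varphi'^2-2e\big]\Phi .\label{S2}
\end{align}
Its coefficients are regular at the bounce, and it is invariant under $\eta\to-\eta$.

\medskip\noindent\textit{(ii) Behaviour far from the bounce.} Let $\eta>0$ and $s=D\bar F/\bar F=(x^{1/5}+\frac45\varepsilon)/(x^{1/5}+\varepsilon)$. Then
\begin{equation}
\mathcal H=\zeta\Big(1-\frac s2\Big)\sqrt{1-x^2},\qquad\varphi'=-\sqrt{\frac32}\,\zeta s\sqrt{1-x^2},\qquad\Sigma=\varepsilon\,\frac{x^{1/5}+2-\frac6{25}\zeta^2(1+4x^2)}{x^{1/5}+\varepsilon}.
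\end{equation}
The function $\Sigma$ lies between two positive constants. Hence \eqref{E00} and \eqref{E0i} bound $|\delta|$ and $k|v|$ by a multiple of $|X|$. The remaining coefficients follow from the background scalar equation and from differentiating $\Sigma$ and $e$ along the solution:
\begin{equation}
e=-\varphi''-2\mathcal H\varphi',\qquad B\varphi'=\frac{\Sigma'}\Sigma+4\mathcal H,\qquad m^2\varphi'=e'-2\mathcal He+3\mathcal HB\Sigma .
\end{equation}
Since $d/d\eta=-\zeta\sqrt{1-x^2}\,D$, all coefficients are analytic in $x^{1/5}$ near $x=0$. Up to errors $O(e^{-\zeta\eta/5})$, they equal
\begin{equation}
\mathcal H=\kappa,\quad B=-\sqrt6,\quad\varphi'=\frac23\kappa B,\quad e=-2\kappa\varphi',\quad\Sigma=2-\frac23\kappa^2,\quad m^2=9+\kappa^2 .
\end{equation}
The limiting form of \eqref{S1} and \eqref{S2} is
\begin{align}
\Phi''+6\kappa\Phi'+(k^2-4+4\kappa^2)\Phi&=6(1+\kappa^2)\,q,\label{L1}\\
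q''-2\kappa q'+(k^2+9+9\kappa^2)\,q&=\frac{26}3\kappa\Phi'+2(k^2-3+3\kappa^2)\Phi .\label{L2}
\end{align}
For solutions proportional to $e^{z\eta}$, put $u=z^2+2\kappa z+k^2$. The characteristic equation reduces to
\begin{equation}
u^2+(5-3\kappa^2)u-4(3-\kappa^2)k^2=0 .
\end{equation}
Its roots are $z=-\kappa\pm i\nu_+$ and $z=-\kappa\pm i\nu_-$, where
\begin{equation}\label{nu}
\nu_\pm^2=k^2+\frac52(1-\kappa^2)\pm\sqrt{\frac14(5-3\kappa^2)^2+4(3-\kappa^2)k^2}.
\end{equation}
Here $\kappa^2<18/25<3/4$, so $\nu_+^2>0$. For $j\ge2$ we have $k^2\ge8$, and
\begin{equation}
\nu_+^2\nu_-^2=k^2(k^2-7-\kappa^2)-5\kappa^2+4\kappa^4\ge8-13\kappa^2+4\kappa^4>\frac12 .
\end{equation}
The four exponents are therefore distinct, and each has real part exactly $-\kappa$.

\medskip\noindent\textit{(iii) The uniform bound.} For $\eta\ge0$, write \eqref{S1} and \eqref{S2} as $X'=[M_k+W_k(\eta)]X$, where $M_k$ is the constant matrix of \eqref{L1} and \eqref{L2}. The only terms that grow with $k$ are $kX_2$, $-kX_1$, $kX_4$ and $-kX_3$, in the four equations respectively. They have constant coefficients and belong to $M_k$. Hence $\|W_k\|\le C_1e^{-\zeta\eta/5}$, with $C_1$ independent of $k$.

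By \eqref{L1}, the eigenvectors of $M_k$ are
\begin{equation}
\Big(1,\ \frac zk,\ r,\ \frac{rz}k\Big),\qquad r=\frac{u+4\kappa z-4+4\kappa^2}{6(1+\kappa^2)k}.
\end{equation}
Consider the root $z=-\kappa+i\sigma\nu_\pm$ with $\sigma\in\{1,-1\}$. As $k\to\infty$,
\begin{equation}
\frac zk\to i\sigma,\qquad r\to\frac{2i\sigma\kappa\mp\sqrt{3-\kappa^2}}{3(1+\kappa^2)} .
\end{equation}
For each $\sigma$ the two limits of $r$ differ, so the four limiting vectors are independent. The eigenvector matrix $V_k$ is also invertible for each $j\ge2$, since the exponents are distinct. Thus $V_k$ and $V_k^{-1}$ are bounded uniformly in $j\ge2$.

The vector $Z=e^{\kappa\eta}V_k^{-1}X$ obeys $Z'=(i\Omega+V_k^{-1}W_kV_k)Z$, with $\Omega$ real and diagonal. Therefore $|(\ln|Z|)'|\le C_2e^{-\zeta\eta/5}$, which is integrable. Since $be^{-\kappa\eta}$ lies between positive constants, $b|X|$ is uniformly comparable to its value at $\eta=0$. Time reversal gives the same conclusion for $\eta\le0$. This proves \eqref{est}.

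\medskip\noindent\textit{(iv) The remaining modes.} Tensor modes satisfy $(b\gamma)''+(k^2-b''/b)\,b\gamma=0$, with $k^2=j(j+2)$ and $j\ge2$. Since $b''/b=\kappa^2+O(e^{-\zeta|\eta|/5})$ and $\kappa^2<k^2$, the argument of step (iii) applies.

For vector modes, the Euler equation conserves the transverse part of $E_{\tilde n}\tilde u_i$. As $E_{\tilde n}\propto\Sigma b$ and $\tilde u_i=bv_i$, we have $v_i\propto1/(\Sigma b^2)$. The momentum constraint makes the gauge-invariant vector metric perturbation proportional to $\Sigma v_i\propto b^{-2}$.

For the scalar modes with $j=0,1$ we use Levinson's theorem \cite{CL}. It states that if a constant matrix with distinct eigenvalues is perturbed by an integrable matrix, then there is a basis of solutions asymptotic to the unperturbed exponential ones.

For $j=0$, the condition $\Psi=\Phi$ can be imposed by a change of the time coordinate, and \eqref{S1} and \eqref{S2} then hold. Equation \eqref{nu} gives the exponents $0$, $-2\kappa$ and $-\kappa\pm i\sqrt{5-4\kappa^2}$. All solutions are bounded to the future.

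For $j=1$, the harmonics $Y$ obey $\nabla_i\nabla_lY=-Y\,(\Omega_1)_{il}$, where $\Omega_1$ is the metric of the unit sphere. The gauge vector $(\ell'Y,\ell\,\nabla^iY)$ preserves the longitudinal form of the metric. It changes $\Phi$, $\Psi$ and $\delta\varphi$ by $\ell''+\mathcal H\ell'$, $\ell-\mathcal H\ell'$ and $\varphi'\ell'$, respectively. Hence $\Psi=\Phi$ can again be imposed, and it leaves the residual freedom
\begin{equation}\label{gauge}
\ell''+2\mathcal H\ell'-\ell=0 .
\end{equation}
Equation \eqref{nu} gives the exponents $-\kappa\pm i\sqrt{12-4\kappa^2}$ and $-\kappa\pm\sqrt{1+\kappa^2}$. The solutions that are $O(1/b)$ thus form a three-dimensional subspace of the four-dimensional solution space. By Levinson's theorem, \eqref{gauge} has a solution that grows with exponent $-\kappa+\sqrt{1+\kappa^2}$, and its $\delta\varphi=\varphi'\ell'$ grows at the same rate. This pure gauge mode lies outside the subspace. Every $j=1$ perturbation is therefore the sum of a gauge mode and a solution that is $O(1/b)$. This completes the proof of Result IV.

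\section{Conclusions}\label{sec5}

We have studied bounces in $f(R,L_m)$ gravity without fixing the function $f$. The absence of ghosts requires the operator $\mathcal D$ to be positive. For symmetric bounces on a finite interval, this condition also guarantees a viable realization with dust. In flat and open universes it limits either the contraction or the expansion with $\dot H\le0$ to a factor less than $3/2$, and this number cannot be lowered. A flat matter bounce is thus impossible in any ghost-free theory of this class. The obstruction appears within a finite time, whatever happens in the remote past.

Positive spatial curvature changes the outcome. The scale factor $a=(a_0^2+\zeta^2t^2)^{1/2}$ is viable exactly for $K=+1$ and $\zeta^2<2$, whereas GR with NEC-obeying matter requires $\zeta^2\le1$. Throughout this range the model \eqref{model} realizes it with matter that satisfies all the energy conditions. Linear perturbations given at any finite time stay bounded through the bounce and for all later times.

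These results have some limits. The converse in Result I concerns symmetric bounces and does not by itself ensure $c_s\le1$. The stability statement is linear, and perturbations still blueshift during contraction. The model \eqref{model} is reconstructed from a scale factor that never decelerates, and it does not approach GR at late times. Joining it to a realistic thermal history remains a task for future work.

\section*{Data Availability Statement}

This work is analytical, and no data were generated or used.

\end{document}
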